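\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{lemma}{Lemma}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}

\title{Unlike powers in arithmetic progression with unbounded exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bruin, Gy\H{o}ry, Hajdu and Tengely proved that finitely many primitive arithmetic progressions of perfect powers have a given length $k\ge4$ and all exponents at most $L$. We show that it is enough to bound five of the exponents, and that the length need not be fixed. This uses the recently obtained zero-free half-plane for Dedekind zeta functions. Independently of that result, we prove finiteness for given $k$ with no bound on any exponent, provided the exponents take at most $\sqrt k-k^{1/4}-1$ values. We also obtain polynomial bounds for the length: $k\ll r^3$ if there are $r$ different exponents, and $k\ll(L/\log L)^2$ if none exceeds $L$.
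\end{abstract}

\maketitle

\section{Introduction}

A progression of like powers is short. It has at most three terms, by the work of Fermat and Euler for squares and of Darmon and Merel \cite{DM} for higher powers. For the related problem of powers from products of terms, see \cite{BBGyH}, \cite{BSi} and \cite{X}. Much less is known about arithmetic progressions
\begin{equation}\label{ap}
(h_0,\ldots,h_{k-1})=(x_0^{l_0},\ldots,x_{k-1}^{l_{k-1}}),\qquad x_i\in\ZZ,\quad l_i\ge2,
\end{equation}
in which the exponent varies. Throughout, progressions are non-constant, and \emph{primitive} means that $\gcd(h_0,h_1)=1$.

\begin{question}
Is the number of primitive progressions \eqref{ap} with $k\ge4$ finite? Is their length at least bounded?
\end{question}

Hajdu \cite{H1} bounded $k$ under the ABC conjecture; see \cite{N} for variants. Unconditionally, he bounded $k$ by a rapidly growing function of $\max_i l_i$, and in \cite{H2} in terms of the common difference. Bruin, Gy\H{o}ry, Hajdu and Tengely \cite{BGyHT} proved finiteness when $k\ge4$ is fixed and all the exponents are bounded. Sharper results are known when the set of exponents is $\{2,n\}$ or $\{3,n\}$; see \cite{BGyHT}, \cite{HT} and \cite{SS}.

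Our first result leaves the length and all but five exponents free.

\begin{theorem}\label{t1}
Let $L\ge2$. Counting all lengths together, only finitely many primitive progressions \eqref{ap} have $l_i\le L$ for at least five indices $i$.
\end{theorem}

This is a special case of the next statement. For a finite set $S$ of primes, $\ZZ_S^*$ denotes the set of non-zero integers having all their prime factors in $S$.

\begin{theorem}\label{t2}
Fix positive integers $L,D$ and a finite set $S$ of primes. Counting all lengths together, only finitely many arithmetic progressions $(h_0,\ldots,h_{k-1})$ have the following properties:
\begin{enumerate}
\item[(i)] $h_i=\eta_ix_i^{l_i}$ with $\eta_i\in\ZZ_S^*$, $x_i\in\ZZ$ and $l_i\ge2$ for every $i$,
\item[(ii)] $\gcd(h_0,h_1)\le D$,
\item[(iii)] $\sum_{i:\,l_i\le L}(1-1/l_i)>2$.
\end{enumerate}
\end{theorem}

\begin{remark}
For fixed $k$ and all $l_i\le L$, this is Theorem 2 of \cite{BGyHT}. The progressions $x_0^2,x_1^2,x_2^2,73x_3^2$ given there show that equality cannot be allowed in (iii). The new point is that the few exponents occurring in (iii) already bound $k$. The proof depends on the zero-free half-plane of the 2026 preprints \cite{CT} and \cite{Liu}, through Theorem \ref{B} below. The next two theorems do not depend on it.
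\end{remark}

If the exponents repeat often enough, none of them has to be bounded in advance.

\begin{theorem}\label{t3}
Let $k\ge16$ and $L\ge1$. There are only finitely many primitive progressions \eqref{ap} of length $k$ in which the exponents exceeding $L$ take at most $\sqrt k-k^{1/4}-1$ different values.
\end{theorem}

\begin{theorem}\label{t4}
{\rm(a)} If a progression satisfies {\rm(i)} and {\rm(ii)} and the $l_i$ take $r$ different values, then $k\le C_1r^3$.

{\rm(b)} If \eqref{ap} is primitive and $l_i\le L$ for all $i$, then $k\le C_2(L/\log L)^2$.

Here $C_1$ depends only on $S$ and $D$, $C_2$ is absolute, and both are effective.
\end{theorem}

Hajdu's bound comes from finding three equally spaced terms with the same exponent. With the estimates of Kelley and Meka \cite{KM}, that argument gives $k\le\exp(O(\log 2r)^{O(1)})$ for \eqref{ap}. By Behrend's construction it cannot give a polynomial bound. We use instead four terms with the same exponent $l$ and the identity
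\begin{equation}\label{id}
h_{i+u}h_{i+v}-h_ih_{i+u+v}=uv\,d^2,\qquad d=h_1-h_0.
\end{equation}
Such identities are used for products of terms in \cite{BBGyH} and \cite{BSi}, and the attached Frey curves are those of \cite{BSk} and \cite{IK}.

All our proofs start from the fact that small primes divide $d$ (cf.\ \cite{H2}), so that the progression is constant modulo these primes. For Theorem \ref{t2} we combine this with the constructions of Darmon and Granville \cite{DG} and Parshin \cite{P}, and with Faltings' isogeny criterion \cite{F}. For Theorem \ref{t4}(a) we prove a variant of Sturm's bound \cite{St} whose size is only the square root of the level. For Theorem \ref{t4}(b) we use twists of the cyclotomic hyperelliptic curves studied by Ivorra \cite{I}, and a form of Mumford's gap principle \cite{Mu} that is uniform in $l$.

\begin{remark}
The Question itself remains open. Our methods do not reach progressions whose exponents are all large and pairwise coprime.
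\end{remark}

\section{Auxiliary results}

We first collect the results that we quote.

\begin{known}\label{A}
Let $e_1,\ldots,e_m$ be distinct integers, let $n_1,\ldots,n_m\ge2$ satisfy $\sum(1-1/n_j)>2$, and let $S$ be a finite set of primes. There are only finitely many coprime pairs $(a,d)$ such that each $a+e_jd$ is an $n_j$-th power times an element of $\ZZ_S^*$.
\end{known}

\begin{proof}
This is Darmon's form \cite{D} of the theorem of Darmon and Granville \cite{DG}.
\end{proof}

\begin{known}\label{B}
Let $K/\QQ$ be a Galois extension of degree at most $n$, unramified at the primes not dividing the integer $N\ge3$. Every conjugacy class of its Galois group is the Frobenius class of a prime $p\nmid N$ with $p\ll_n(\log N)^{65}$.
\end{known}

\begin{proof}
By \cite[Theorem 1.1]{CT}, which builds on \cite{O}, the function $\zeta_K(s)$ has no zero with $\operatorname{Re}s>31/32$; see also \cite{Liu}. We have $\log|\operatorname{disc}K|\ll_n\log N$. The Chebotarev theorem under such a zero-free region \cite[Theorem 1.1]{FSW} then counts the primes up to $x$ in a given class with error $O_n(x^{31/32}\log^2(Nx))$. The assertion follows.
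\end{proof}

\begin{known}\label{C}
For $l\ge2$, no four distinct non-zero $l$-th powers form an arithmetic progression.
\end{known}

\begin{proof}
This is due to Euler for $l=2$, and follows from \cite{DM} for $l\ge3$.
\end{proof}

All newforms $f=\sum a_nq^n$ below have trivial character. Congruences between their coefficients are taken modulo a prime $\lambda$ above $l$.

\begin{known}\label{D}
Let $E/\QQ$ be an elliptic curve without complex multiplication that has a rational point of order $2$. Let $l>37$ be prime, let $\bar\rho$ be the Galois representation on $E[l]$, and let $N$ be its Serre conductor.
\begin{enumerate}
\item[(a)] The image of $\bar\rho$ is $\GL_2(\FF_l)$.
\item[(b)] If $E$ is semistable at $l$ and $l\mid v_l(\Delta_{\min})$, then $\bar\rho$ arises from a newform of weight $2$ and level $N$. If $E$ has good supersingular reduction at $l$, this form has $a_l\equiv0$.
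\item[(c)] In every case, a twist of $\bar\rho$ by a power of the cyclotomic character arises from a newform of weight between $2$ and $2l+2$ and level dividing $N$, with $a_l\equiv0$.
\end{enumerate}
\end{known}

\begin{proof}
Part (a) is \cite[Theorem 1.1]{Le}. The first assertion of (b) is a case of the strong form of Serre's conjecture \cite{Se}, \cite{KW}. In the supersingular case $\bar\rho$ is absolutely irreducible locally at $l$, so $a_l\equiv0$ by Deligne's theorem \cite[Theorem 2.5]{E}.

For (c), some twist has Serre weight at most $l+1$ and thus arises from a newform of that weight and level $N$. Modulo $\lambda$, the operator $q\,d/dq$ raises the weight by $l+1$ and replaces $a_n$ by $na_n$. The resulting eigenvalues lift to characteristic zero by \cite[Lemme 6.11]{DS}.
\end{proof}

\begin{lemma}\label{small}
Let a primitive progression with difference $d$ satisfy {\rm(i)}, and let $p\notin S$ be prime. Then $p$ divides at most one term, and $p\mid d$ if $p\le k/2$.
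\end{lemma}

\begin{proof}
If either assertion fails, then $p\nmid d$ and $p$ divides two terms $h_i$ and $h_{i+p}$. Both are then divisible by $p^2$. Hence $p^2\mid pd$, a contradiction.
\end{proof}

The next lemma attaches one abelian variety to a progression and another to the constant progression. We write $h(A)$ for the stable Faltings height.

\begin{lemma}\label{family}
Let $n_1,\ldots,n_m\ge2$ satisfy $\sum(1-1/n_j)>2$. Let $e_1,\ldots,e_m$ be distinct integers in $[0,k)$, and let $a,d$ be coprime integers with $d\ne0$. Suppose that each $a+e_jd$ is a non-zero $n_j$-th power times an element of $\ZZ_S^*$. Then there are a positive integer $N\le k^{O(1)}$ and abelian varieties $A,A_0$ over $\QQ$, of the same dimension $O(1)$, such that
\begin{enumerate}
\item[(a)] $A$ and $A_0$ have good reduction at every $p\notin S$ with $p\nmid N$, and the reductions are isomorphic if moreover $p\mid d$,
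\item[(b)] $|h(A_0)|\ll\log k$ and $\log|d|\ll\max(h(A),0)+\log k$.
\end{enumerate}
The implied constants depend only on $n_1,\ldots,n_m$.
\end{lemma}

\begin{proof}
Let $\mathcal V$ be an irreducible closed $\QQ$-subvariety of the space of $m$-tuples $e$ with distinct coordinates. By Noetherian induction, it suffices to treat the integral tuples in some dense open subset of $\mathcal V$.

Work first over an algebraic closure of $\mathcal K=\QQ(\mathcal V)$. As in \cite{D}, there is a connected cover of $\PP^1$ with ramification index $n_j$ at every point above $-e_j$ and no other ramification. Its genus is at least $2$. By the Kodaira--Parshin construction \cite{P}, a finite \'etale cover $Y$ of it carries a non-isotrivial family of smooth projective curves. Let $\mathcal J\to Y$ be the relative Jacobian, of dimension $g$. These objects are defined over a finite extension of $\mathcal K$. Viewing them as $\mathcal K$-schemes, we get a finite map $\phi:Y\to\PP^1_{\mathcal K}$.

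Let $\mathcal R$ be the image of $\ZZ[e_1,\ldots,e_m,1/P]$ in $\mathcal K$, where $P$ is an integral polynomial not vanishing identically on $\mathcal V$. For suitable $P$ everything spreads out over $\mathcal R$, with the following properties:
\begin{itemize}
\item the $n_j$ and the $e_i-e_j$ are units, $Y$ is smooth and projective, and $\mathcal J$ is a principally polarized abelian scheme;
\item $\phi$ is finite, flat, and \'etale away from the sections $-e_j$, and the pull-back of $-e_j$ is $n_j$ times a divisor \'etale over $\mathcal R$;
\item the moduli map $Y_\QQ\to\mathcal V\times\mathcal A_g$ is quasi-finite.
\end{itemize}

Specialize at an integral tuple $e$ with $N=|P(e)|\ne0$. For $t=a/d$ and $t=\infty$, restrict $\mathcal J$ to the finite \'etale $\QQ$-scheme $\phi^{-1}(t)$ and take the Weil restriction to $\QQ$. Call the results $A$ and $A_0$.

Let $p\notin S$ and $p\nmid N$. If $t$ is not congruent to any $-e_j$, then $\phi^{-1}(t)$ is \'etale over $\ZZ_p$. Otherwise, over the completed maximal unramified extension of $\ZZ_p$, the fibre is locally given by $s^{n_j}=t+e_j$. It splits there, because $n_j\mid v_p(t+e_j)$. So in both cases the residue fields of $\phi^{-1}(t)$ are unramified at $p$. As $Y$ is proper, $A$ and $A_0$ have good reduction. If $p\mid d$, the two fibres are \'etale over $\ZZ_p$ and coincide modulo $p$. This proves (a).

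For a quasi-finite morphism of quasi-projective varieties, the quantities $1+(\text{logarithmic height})$ of a point and of its image have the same order of magnitude. Apply this to the maps from $Y_\QQ$ to $\mathcal V\times\PP^1$ and to $\mathcal V\times\mathcal A_g$. By the comparison of moduli height and Faltings height \cite{F}, we have $h(\mathcal J_y)\ge-O(1)$ and
$$
\log k+\max(h(\mathcal J_y),0)\asymp\log k+h(\phi(y))
$$
for all algebraic points $y$ above $e$. Now $h(A)$ and $h(A_0)$ are the sums of $h(\mathcal J_y)$ over the geometric points of the two fibres. Since $h(a/d)\ge\log|d|$ and $h(\infty)=0$, (b) follows.
\end{proof}

For a progression satisfying (i) and a prime $l$, put $I_l=\{i:l_i=l\}$. A \emph{parallelogram} in a set $I$ is a triple $(i,u,v)$ with $u,v\ge1$ such that $i,i+u,i+v,i+u+v\in I$. We allow $u=v$. Put $U=h_{i+u}h_{i+v}$ and $V=h_ih_{i+u+v}$. By \eqref{id},
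$$
U-V=uv\,d^2=cz^2,
$$
where $c$ is the square-free part of $uv$ and $d\mid z$. To the parallelogram we attach the curve
$$
E:\ y^2=x^3+2czx^2+cUx.
$$

\begin{lemma}\label{frey}
Consider a primitive progression satisfying {\rm(i)} and a parallelogram in $I_l$, where $l>37$. Suppose that $UV\ne0$ and that $U/V\ne\pm2^n$ for all $n\in\ZZ$. Then $E$ has no complex multiplication. Moreover, the following hold for every odd prime $p\notin S$.
\begin{enumerate}
\item[(a)] If $p\nmid c$, then $E$ is semistable at $p$ and $l\mid v_p(\Delta_{\min})$. If also $p\mid d$ and $p\equiv3\pmod4$, then the reduction is good and $a_p(E)=0$.
\item[(b)] If $p\mid c$ and $p\ne l$, then $E$ has potentially good reduction at $p$, and inertia acts on $E[l]$ through a cyclic group of order $4$. If also $p\equiv3\pmod4$, the decomposition group acts absolutely irreducibly.
\end{enumerate}
\end{lemma}

\begin{proof}
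We have
\begin{equation}\label{inv}
\Delta=-64c^3U^2V,\quad c_4=16c(U-4V),\quad j=\frac{(t+16)^3}{t}\ \text{ with }\ t=-\frac{64V}{U}.
\end{equation}
If $j$ were an integer, $t$ would be an integer dividing $2^{12}$, which is excluded. So $E$ has no complex multiplication.

By Lemma \ref{small}, $p$ does not divide both $U$ and $V$. This gives the first part of (a). If $p\mid d$ and $p\nmid c$, the reduction is $y^2=x^3+cUx$, which gives the second.

If $p\mid c$, then $p\nmid UV$ and $v_p(\Delta)=3$. Good reduction is attained over $\QQ_p(c^{1/4})$ and over no field of smaller ramification index. So inertia acts through a cyclic group of order $4$ in $\SL_2(\FF_l)$, whose generator has two distinct eigenvalues. If $p\equiv3\pmod4$, Frobenius conjugates the generator to its inverse and hence swaps the two eigenlines.
\end{proof}

In the following lemma, Sturm's bound alone would give $c^2$ in place of $c$.

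\begin{lemma}\label{sturm}
Let $M=M_0c$, where $4\mid M_0$ and $c$ is square-free and prime to $M_0$. Let $l\ge5$ be a prime not dividing $M$, and let $f$ be a newform of weight $w\ge2$ and level dividing $M^2$. Suppose that its representation $\bar\rho$ modulo $\lambda$ has image between $\SL_2(\FF_l)$ and $\GL_2(\FF_l)$. Suppose also that $\bar\rho$ is absolutely irreducible locally at each prime $p\equiv3\pmod4$ dividing $c$. Then $a_p\not\equiv0$ for some prime $p\nmid M$ with
$$
p\equiv3\pmod4,\qquad p\le Z:=wcM_0^4/12.
$$
\end{lemma}

\begin{proof}
Assume the contrary. The function $F(\tau)=f(\tau/M)$ is a cusp form on $\Gamma(M)$. The group
$$
\SL_2(\ZZ/M)=\SL_2(\ZZ/M_0)\times\SL_2(\ZZ/c)
$$
acts on such forms $H=\sum b_n(H)q^{n/M}$. We enlarge the coefficient field so that it contains the $M$-th roots of unity. Since $l\nmid M$, the $q$-expansion principle \cite[\S1.6]{Ka} shows that the action preserves $\lambda$-integrality. Hence it also preserves vanishing modulo $\lambda$. We claim that
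\begin{equation}\label{van}
b_n(F|\gamma)\equiv0\quad\text{for }\gamma\in\SL_2(\ZZ/M),\ n\le Z,\ n\equiv-1\!\!\pmod{M_0}.
\end{equation}
Such an $n$ is exactly divisible by an odd power $m$ of some prime $p\equiv3\pmod4$, and $p\nmid M_0$.

Suppose that $p\nmid c$. Then $a_p\equiv0$, so $a_m\equiv0$ by the Hecke recursion. Let $T_m$ be the Hecke operator on $\Gamma(M)$ defined by the integral matrices of determinant $m$ congruent to $\delta=\operatorname{diag}(1,m)$ modulo $M$. With $\gamma'=\delta^{-1}\gamma\delta\in\SL_2(\ZZ/M)$ we have
$$
(F|\gamma)|T_m=(F|T_m)|\gamma'=a_m\,F|\gamma'.
$$
As $n/m$ is prime to $m$, comparing the coefficients of index $n/m$ gives $b_n(F|\gamma)=a_mb_{n/m}(F|\gamma')\equiv0$.

Suppose that $p\mid c$. By local-global compatibility \cite{C}, the component $\pi_p$ of the automorphic representation of $f$ is supercuspidal. Thus $\pi_p$ has no non-zero vector fixed by the pro-$p$ Iwahori subgroup. Every $\SL_2(\FF_p)$-constituent of the span of the forms $F|\gamma$ occurs in the subspace of $\pi_p$ fixed by the principal congruence subgroup of level $p$. So this span has no non-zero vector fixed by the upper unipotent subgroup of $\SL_2(\FF_p)$, which acts by the translations $\tau\mapsto\tau+jM/p$. Averaging $F|\gamma$ over these translations gives $\sum_{p\mid n}b_n(F|\gamma)q^{n/M}=0$. This proves \eqref{van}.

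Let $\Pi$ be the operator that keeps the coefficients with $n\equiv-1\pmod{M_0}$ and deletes the others. It is a linear combination of the translations $\tau\mapsto\tau+jc$, so it commutes with $\SL_2(\ZZ/c)$. Put $G=\Pi F$. Since $\SL_2(\FF_l)$ is perfect, it lies in the image under $\bar\rho$ of the Galois group of $\overline\QQ/\QQ(\zeta_{M_0})$. Every coset of $\SL_2(\FF_l)$ contains a matrix of non-zero trace. By Chebotarev's theorem, $a_p\not\equiv0$ for some prime $p\equiv-1\pmod{M_0}$. Hence $G\not\equiv0$.

The product of all $G|\gamma$ with $\gamma\in\SL_2(\ZZ/M)$ is therefore a form of level one and weight $W=w\,|\SL_2(\ZZ/M)|$ that is non-zero modulo $\lambda$. By \cite{St}, its order in $q$ modulo $\lambda$ is at most $W/12$. But by \eqref{van}, each factor $G|\gamma=\Pi(F|\gamma)$ with $\gamma\in\SL_2(\ZZ/c)$ has order greater than $Z/M$. As $|\SL_2(\ZZ/c)|\,Z/M\ge W/12$, we have a contradiction.
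\end{proof}

Our last lemma counts rational points of nearly equal height. Put $\Phi(x)=(x^l-1)/(x-1)$.

\begin{lemma}\label{gap}
Let $l\ge7$ be prime, let $b$ be a positive integer, and let $R$ be the rank over $\QQ$ of the Jacobian $J$ of $\mathcal C:by^2=\Phi(x)$.
\begin{enumerate}
\item[(a)] $R\ll l\log(lb)$, with an absolute constant.
\item[(b)] Let $\mu_\alpha=X_\alpha/Y_\alpha$ $(1\le\alpha\le m)$ be distinct $x$-coordinates of rational points of $\mathcal C$. Suppose that $X_\alpha,Y_\alpha$ are coprime integers in a fixed interval $[T,2T]$, that $16l\mid X_\alpha-Y_\alpha$, and that $1<\mu_\alpha\le1+1/(4l)$. Then
$$
m\le R+3+9m^2/(l-4)^2.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\Sigma$ be the set of primes dividing $2lb$, let $G_\Sigma$ be the Galois group of the maximal extension of $\QQ$ unramified outside $\Sigma$ and $\infty$, and put $K=\QQ(\zeta_l)$. Then $R\le\dim H^1(G_\Sigma,J[2])$. The module $J[2]$ is the augmentation kernel of $\operatorname{Ind}_K^\QQ\FF_2$ modulo the diagonal. By Shapiro's lemma and Kummer theory,
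$$
R\le1+\dim H^2(G_\Sigma,\FF_2)+\dim H^1(G_\Sigma,\operatorname{Ind}_K^\QQ\FF_2)\ll l\,|\Sigma|+\log h_K.
$$
Minkowski's bound gives $\log h_K\ll l\log l$ for the class number.

(b) Note that $T\ge16l$. The integer $\Phi_\alpha=Y_\alpha^{l-1}\Phi(\mu_\alpha)$ is odd and exactly divisible by $l$, and $Y_\alpha$ is prime to $2l$. Choose $P_\alpha\in\mathcal C(\QQ)$ above $\mu_\alpha$, and let $\iota$ be the hyperelliptic involution.

For $p=2,l,\infty$ consider the discs $|x-1|_2\le1/16$, $|x-1|_l\le1/l$ and $|x-1|\le1/l$. They contain all the $\mu_\alpha$. On each of them
$$
\Phi(x)=l\prod_{j=1}^{l-1}\Bigl(1+\frac{x-1}{1-\zeta_l^j}\Bigr)
$$
has an analytic square root without zeros. So the preimage of the disc in $\mathcal C(\mathbb C_p)$ consists of two copies $\mathcal D_p^\pm$, swapped by $\iota$. Put $\epsilon_{p,\alpha}=\pm1$ according as $P_\alpha\in\mathcal D_p^\pm$.

Let $\Lambda$ be the group of $n\in\ZZ^m$ such that $\sum n_\alpha(P_\alpha-\iota P_\alpha)$ is principal and $\sum\epsilon_{p,\alpha}n_\alpha=0$ for $p=2,l,\infty$. Its rank is at least $m-R-3$. For $n\in2\Lambda$, this divisor belongs to a function $\varphi\in\QQ(\mathcal C)$ of the form $\psi/(\psi\circ\iota)$, so that $\varphi\circ\iota=1/\varphi$. Let $\gamma_\alpha\in\QQ^*$ be the value of $\varphi/(x-\mu_\alpha)^{n_\alpha}$ at $P_\alpha$. By the product formula,
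\begin{equation}\label{prod}
\sum_{p\le\infty}Q_p=0,\qquad\text{where }Q_p=\sum_\alpha n_\alpha\log|\gamma_\alpha|_p.
\end{equation}

\emph{The primes $p\nmid2l$.} Over $\mathbb C_p$ the curve is $w^2=\Phi(x)$, which has good reduction. The Gauss norm of $\varphi$ is invariant under $\iota$, so it equals $1$. Hence
$$
|\varphi(P)|_p=\prod_{P'}\delta(P,P')^{\operatorname{ord}_{P'}\varphi}.
$$
Here $\delta(P,P')$ is $1$ for points in different residue discs, and is $|s(P)-s(P')|_p$ for points in a residue disc with parameter $s$. On the disc of $P_\alpha$, take $s=1/x$ if $p\mid Y_\alpha$, $s=w$ if $p\mid\Phi_\alpha$, and $s=x-\mu_\alpha$ otherwise. In all three cases
$$
|ds/dx|_p(P_\alpha)\big/\delta(P_\alpha,\iota P_\alpha)=|Y_\alpha^2/\Phi_\alpha|_p.
$$
Therefore
$$
Q_p=\sum_\alpha n_\alpha^2\log|Y_\alpha^2/\Phi_\alpha|_p+\sum_{\alpha\ne\beta}n_\alpha n_\beta\log\frac{\delta(P_\alpha,P_\beta)}{\delta(P_\alpha,\iota P_\beta)}.
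$$
The map $x$ does not increase distances, so both distances in the last fraction lie between $|X_\alpha Y_\beta-X_\beta Y_\alpha|_p$ and $1$.

\emph{The places $p=2,l,\infty$.} Put $\nu_\alpha=\epsilon_{p,\alpha}n_\alpha$. On $\mathcal D_p^+$ we have $\varphi=\varphi_0\prod(x-\mu_\alpha)^{\nu_\alpha}$, with $\varphi_0$ analytic and without zeros. Using $\varphi\circ\iota=1/\varphi$, we get
$$
Q_p=\sum_{\alpha\ne\beta}\nu_\alpha\nu_\beta\log|\mu_\alpha-\mu_\beta|_p+\sum_\alpha\nu_\alpha\log|\varphi_0(\mu_\alpha)|_p.
$$
For $p=2,l$ the last sum vanishes, since $|\varphi_0|_p$ is constant and $\sum\nu_\alpha=0$.

For $p=\infty$ we use the classical area principle. Put $\xi=l(x-1)$, $\xi_\alpha=l(\mu_\alpha-1)\in(0,1/4]$ and $\sigma_j=\sum\nu_\alpha\xi_\alpha^j$. Write $\log|\varphi_0|=\operatorname{Re}\sum_{j\ge0}c_j\xi^j$. Near the circle $|\xi|=1$,
$$
W:=\log|\varphi|=\operatorname{Re}\Bigl(\sum_{j\ge0}c_j\xi^j-\sum_{j\ge1}\frac{\sigma_j}{j}\xi^{-j}\Bigr).
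$$
The function $W$ is harmonic outside $\mathcal D_\infty^\pm$. By Green's formula, its Dirichlet integral there is
$$
-2\int_{|\xi|=1}W\,\frac{\partial W}{\partial|\xi|}\,|d\xi|=2\pi\sum_{j\ge1}\Bigl(\frac{\sigma_j^2}{j}-j|c_j|^2\Bigr).
$$
This is non-negative, so Cauchy's inequality gives
$$
\sum_\alpha\nu_\alpha\log|\varphi_0(\mu_\alpha)|=\operatorname{Re}\sum_{j\ge1}c_j\sigma_j\ge-\sum_{j\ge1}\frac{\sigma_j^2}{j}=\sum_{\alpha,\beta}\nu_\alpha\nu_\beta\log(1-\xi_\alpha\xi_\beta).
$$

Substituting all this in \eqref{prod}, we find that $\sum B_{\alpha\beta}n_\alpha n_\beta\le0$ on $\Lambda\otimes\mathbb R$. Here $(B_{\alpha\beta})$ is a real symmetric matrix independent of $n$, with
$$
B_{\alpha\alpha}=\log\frac{\Phi_\alpha}{lY_\alpha^2}+\log(1-\xi_\alpha^2)\ge(l-4)\log T.
$$
For $\alpha\ne\beta$ we have
\begin{align*}
|B_{\alpha\beta}|&\le\log|X_\alpha Y_\beta-X_\beta Y_\alpha|-\log|\mu_\alpha-\mu_\beta|+\log\tfrac{16}{15}\\
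&=\log\bigl(\tfrac{16}{15}Y_\alpha Y_\beta\bigr)\le3\log T.
\end{align*}
By the min-max principle, the off-diagonal part of the matrix has at least $m-R-3$ eigenvalues not exceeding $-(l-4)\log T$. The sum of the squares of its eigenvalues is at most $9m^2\log^2T$. This proves (b).
\end{proof}

\section{Proofs of the Theorems}

Theorem \ref{t1} follows from Theorem \ref{t2}, since five terms contribute at least $5/2$ to the sum in (iii). In Theorems \ref{t2} and \ref{t4}(a) we may assume that the progression is primitive: divide it by $\gcd(h_0,h_1)$ and add the primes up to $D$ to $S$. In Theorems \ref{t3} and \ref{t4} we may assume that the exponents are prime, by replacing each with its least prime factor.

\begin{proof}[Proof of Theorem \ref{t2}]
Choose $m\le5$ indices $e_1,\ldots,e_m$ whose exponents $n_j\le L$ satisfy $\sum(1-1/n_j)>2$. For bounded $k$ there are finitely many such data, and Theorem \ref{A} applies. So it suffices to bound $k$. Implied constants may depend on $L$ and $S$.

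Let $k$ be large. By Lemma \ref{small} and Chebyshev's estimate,
\begin{equation}\label{large}
\log|d|\gg k.
\end{equation}
In particular no term is zero, for otherwise $d=\pm1$. Apply Lemma \ref{family} with $a=h_0$, and multiply $N$ by $6\prod_{p\in S}p$.

We use Faltings' argument \cite{F} to show that $A$ and $A_0$ are isogenous. Let $\mathcal M$ be the $\ZZ_2$-algebra spanned by the image of the absolute Galois group of $\QQ$ in $\operatorname{End}T_2A\times\operatorname{End}T_2A_0$. The image of that group in $(\mathcal M/2\mathcal M)^*$ is the Galois group of a field of bounded degree, unramified outside $N$. By Theorem \ref{B}, it is covered by the Frobenius classes of primes $p\nmid N$ with $p\ll(\log k)^{65}$. By Nakayama's lemma, the Frobenius elements at these primes span $\mathcal M$.

These primes are less than $k/2$, so they divide $d$. By Lemma \ref{family}(a), their Frobenius elements have the same trace on the two Tate modules. Hence the two traces agree on all of $\mathcal M$. By Faltings' semisimplicity and isogeny theorems, $A$ and $A_0$ are isogenous over $\QQ$.

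By Masser and W\"ustholz \cite[Theorem II]{MW}, there is an isogeny between them of degree $\ll\max(1,h(A_0))^{O(1)}$. An isogeny changes the height by at most half the logarithm of its degree. Lemma \ref{family}(b) now gives $\log|d|\ll\log k$. Together with \eqref{large}, this bounds $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Here $S=\emptyset$ and $k\ge16$, so $42\mid d$ by Lemma \ref{small}. We first show that $I_l$ contains no parallelogram once $l$ exceeds a constant $L_0(k)$.

Suppose that parallelograms occur for infinitely many $l$, the progression being allowed to vary. The numbers $U,V$ are odd and coprime, and $U-V\ge42^2$, so Lemma \ref{frey} applies. For $l>k^2$ we have $l\nmid c$. By Theorem \ref{D}, $E[l]$ then arises from a newform $f$ of weight $2$ and level dividing $2^8c^2$. Since $c<k^2$, we may assume that $c$ and $f$ are the same for all our $l$.

Fix a prime $p\nmid2c$. For infinitely many $l$, the coefficient $a_p(f)$ is congruent modulo $\lambda$ to $a_p(E)$ or to $\pm(p+1)$. These are even integers of absolute value at most $p+1$. Hence $a_p(f)$ is itself an even integer. So $f$ belongs to an elliptic curve $E'/\QQ$ with $E'[l]\cong E[l]$. By Chebotarev's theorem, the Galois image on $E'[2]$ has no element of order $3$. Thus $E'$ has a rational point of order $2$, and its $j$-invariant satisfies
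$$
j'=\frac{(t+16)^3}{t},\qquad j'-1728=\frac{(t+64)(t-8)^2}{t}
$$
for some $t\in\QQ^*$.

At the primes $p\mid2c$ the curve $E$ has potentially good reduction, by \eqref{inv}. So inertia acts on $E'[l]$ through a group of order dividing $24$. If $v_p(j')<0$, the Tate parametrization would give an element of order $l$ in this group for large $l$. At all other primes $E'$ has good reduction. Hence $j'\in\ZZ$, and $t=\pm2^n$ with $0\le n\le12$.

Let $p\in\{3,7\}$. If $p\nmid c$, then $a_p(E')=0$ by Lemma \ref{frey}(a), and $1728$ is the only supersingular invariant modulo $p$. If $p\mid c$, inertia acts on $E'[l]$ through a cyclic group of order $4$. This group embeds in the automorphism group of the curve obtained from $E'$ by potentially good reduction. In both cases $j'\equiv1728\pmod p$. Therefore $t\equiv-1\pmod3$ and $t\equiv\pm1\pmod7$, which leaves
$$
t=-1,\ 8,\ -64,\ 512,\ -4096,\qquad j'=-15^3,\ 12^3,\ 12^3,\ 66^3,\ 255^3.
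$$
All these curves have complex multiplication. This is impossible, because the Galois image on $E'[l]$ is $\GL_2(\FF_l)$.

So for $l>L_0(k)$ the positive differences of elements of $I_l$ are distinct. By Lindstr\"om's bound for such sets \cite{Li}, $|I_l|\le\sqrt k+k^{1/4}+1$. The number of terms with exponent above $\max(L,L_0(k))$ is thus at most
$$
(\sqrt k-k^{1/4}-1)(\sqrt k+k^{1/4}+1)=k-(k^{1/4}+1)^2\le k-9.
$$
At least five terms therefore have bounded exponent. Theorem \ref{A} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
We may assume that $k$ is large. Add the primes up to $37$ to $S$; in part (b), $S$ consists of exactly these primes. Implied constants are effective and depend only on $S$.

Reversing the progression if necessary, we have $-h_0/d\le k/2$. Let $B$ be the set of even integers in $[3k/4,k)$. The terms $h_i$ with $i\in B$ have the same sign, satisfy $|h_i|\ge k|d|/4$, and differ from each other by a factor at most $2$. A parallelogram in $B$ has $uv\le k^2/64$, so
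\begin{equation}\label{ratio}
1<U/V\le5/4.
\end{equation}

Put $m_l=|I_l\cap B|$. Colour each index with $l_i\in S$ by $l_i$ and by the class of $\eta_i$ modulo $l_i$-th powers. This uses $O(1)$ colours. By Theorem \ref{C}, $B$ contains no monochromatic progression of four terms. By van der Waerden's theorem, any run of consecutive elements of $B$ with exponents in $S$ has length $O(1)$. Hence
\begin{equation}\label{sum}
k\ll\sum_{l\notin S}m_l.
\end{equation}

\medskip\noindent{\bf The bound (a).}
Let $l\notin S$ and take a parallelogram in $I_l\cap B$. We claim that $c\gg k$. By \eqref{ratio}, Lemma \ref{frey} applies. Put $M_0=\prod_{p\in S}p^4$, and let $c_1$ be the product of the prime factors of $c$ outside $S\cup\{l\}$. The conductor exponents of an elliptic curve over $\QQ$ are at most $8$. So by Lemma \ref{frey}, the Serre conductor of $E[l]$ divides $(M_0c_1)^2$.

Take the newform $f$ from Theorem \ref{D}(b) if $l\nmid c$, and from Theorem \ref{D}(c) if $l\mid c$. In both cases its weight $w$ satisfies $wc_1\le3c$. By Theorem \ref{D}(a) and Lemma \ref{frey}(b), we may apply Lemma \ref{sturm} with $c_1$ in place of $c$. We obtain a prime $p\equiv3\pmod4$ with
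$$
p\nmid M_0c_1,\qquad p\le cM_0^4/4,\qquad a_p(f)\not\equiv0.
$$
Suppose that $p\le k/2$, so that $p\mid d$. If $p\ne l$, then $p\nmid c$, and Lemma \ref{frey}(a) gives $a_p(f)\equiv0$. If $p=l$, then either $l\mid c$ or $E$ is supersingular at $l$, and Theorem \ref{D} gives $a_l(f)\equiv0$. Hence $p>k/2$, which proves the claim.

Write $m=m_l$, and suppose that $(m-1)^2\ge8k$. At least half of the $m-1$ gaps between consecutive elements of $I_l\cap B$ have length at most $2k/(m-1)$. So some length $u\le2k/(m-1)$ occurs at least $(m-1)^2/(4k)\ge2$ times. Two gaps of this length start at distance $v\le8k^2/(m-1)^2$ from each other. They form a parallelogram, and therefore
$$
k\ll c\le uv\le16k^3/(m-1)^3.
$$
Thus in all cases
\begin{equation}\label{class}
m_l\ll k^{2/3}\qquad(l\notin S),
\end{equation}
uniformly in $l$. By \eqref{sum} we get $k\ll rk^{2/3}$, which is (a).

\medskip\noindent{\bf The bound (b).}
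We may assume that $L\le k^{2/3}$. The terms are now perfect powers, so Lemma \ref{small} holds for every prime. Fix a prime $l$ with $k^{1/4}\le l\le L$. Then $2l\mid d$.

For a parallelogram in $I_l\cap B$ put $X=x_{i+u}x_{i+v}$ and $Y=x_ix_{i+u+v}$. These are coprime odd integers in $[T,2T]$, where $T=\min_{i\in B}|h_i|^{2/l}$. Since $u,v$ are even, $16l$ divides $X^l-Y^l=uvd^2$, and hence it divides $X-Y$. By \eqref{ratio}, $1<X/Y\le1+1/(4l)$. The numbers $|x_i|$ with $i\in B$ are pairwise coprime and greater than $1$. So each value of $X/Y$ comes from at most two parallelograms.

Let $\mathcal E$ be the set of positive integers up to $k$ whose prime factors are all congruent to $1$ modulo $l$. Let $u^*$ be the largest divisor of $u$ lying in $\mathcal E$. The integer $(X^l-Y^l)/(l(X-Y))$ is prime to $l(X-Y)$, and all its prime factors are congruent to $1$ modulo $l$. Its square-free part $c'$ therefore divides $u^*v^*$. Thus $X/Y$ is the $x$-coordinate of a rational point on
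$$
lc'y^2=\Phi(x).
$$

By Lemma \ref{gap}(a), the Jacobian of this curve has rank $R\ll l\log k$. If $2R+6$ values of $X/Y$ had the same $c'$, Lemma \ref{gap}(b) would give $(l-4)^2\le18(2R+6)$. This is false for large $k$, as $l\ge k^{1/4}$. Moreover $u^*v^*$ has at most six prime factors. Consequently, there are $O(l\log k)$ parallelograms with given $u^*$ and $v^*$.

Let $n(u)$ be the number of $i$ with $i,i+u\in I_l\cap B$. There are $\binom{n(u)}2$ parallelograms with a given $u$. So for each $e\in\mathcal E$,
$$
\sum_{u^*=e}\binom{n(u)}2\ll|\mathcal E|\,l\log k,
$$
and this sum has at most $k/e$ terms. We have $n(u)\le1+\bigl(2\binom{n(u)}2\bigr)^{1/2}$. Also $\sum_{e\in\mathcal E}e^{-1/2}\le1+2\sqrt k/l$, because every $e$ is congruent to $1$ modulo $l$. Cauchy's inequality gives
$$
\binom{m_l}2=\sum_{1\le u<k}n(u)\ll k+\bigl(k\,|\mathcal E|\,l\log k\bigr)^{1/2}\Bigl(1+\frac{\sqrt k}{l}\Bigr).
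$$

If $l\le\sqrt k$, we use $|\mathcal E|\ll k/l$ and obtain $m_l\ll k^{3/4}(\log k)^{1/4}l^{-1/2}$. By Chebyshev's estimate, these primes contribute $O(k(\log k)^{-3/4})$ to \eqref{sum}.

If $l>\sqrt k$, every element of $\mathcal E$ other than $1$ is prime. As $l\le k^{2/3}$, the Brun--Titchmarsh inequality gives $|\mathcal E|\ll k/(l\log k)$. Hence $m_l\ll\sqrt k$.

Using \eqref{class} for the primes $l<k^{1/4}$, we deduce from \eqref{sum} that
$$
k\ll k^{11/12}+k(\log k)^{-3/4}+\pi(L)\sqrt k.
$$
For large $k$ this gives $k\ll\pi(L)^2\ll(L/\log L)^2$.
\end{proof}

\begin{thebibliography}{BGyHT}

\bibitem[BBGyH]{BBGyH} M. A. Bennett, N. Bruin, K. Gy\H{o}ry and L. Hajdu, \emph{Powers from products of consecutive terms in arithmetic progression}, Proc. London Math. Soc. 92 (2006), 273--306.

\bibitem[BSi]{BSi} M. A. Bennett and S. Siksek, \emph{A conjecture of Erd\H{o}s, supersingular primes and short character sums}, Ann. of Math. 191 (2020), 355--392.

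\bibitem[BSk]{BSk} M. A. Bennett and C. M. Skinner, \emph{Ternary Diophantine equations via Galois representations and modular forms}, Canad. J. Math. 56 (2004), 23--54.

\bibitem[BGyHT]{BGyHT} N. Bruin, K. Gy\H{o}ry, L. Hajdu and Sz. Tengely, \emph{Arithmetic progressions consisting of unlike powers}, Indag. Math. 17 (2006), 539--555.

\bibitem[C]{C} H. Carayol, \emph{Sur les repr\'esentations $l$-adiques associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. \'Ecole Norm. Sup. 19 (1986), 409--468.

\bibitem[CT]{CT} Cureton and Thorner, \emph{Report: A quasi-Riemann hypothesis for Dedekind zeta functions}, Axiom Math, preprint, hexagon:2610.00200v2 (2026).

\bibitem[D]{D} H. Darmon, \emph{Faltings plus epsilon, Wiles plus epsilon, and the generalized Fermat equation}, C. R. Math. Rep. Acad. Sci. Canada 19 (1997), 3--14.

\bibitem[DG]{DG} H. Darmon and A. Granville, \emph{On the equations $z^m=F(x,y)$ and $Ax^p+By^q=Cz^r$}, Bull. London Math. Soc. 27 (1995), 513--543.

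\bibitem[DM]{DM} H. Darmon and L. Merel, \emph{Winding quotients and some variants of Fermat's Last Theorem}, J. Reine Angew. Math. 490 (1997), 81--100.

\bibitem[DS]{DS} P. Deligne and J.-P. Serre, \emph{Formes modulaires de poids $1$}, Ann. Sci. \'Ecole Norm. Sup. 7 (1974), 507--530.

\bibitem[E]{E} B. Edixhoven, \emph{The weight in Serre's conjectures on modular forms}, Invent. Math. 109 (1992), 563--594.

\bibitem[F]{F} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. 73 (1983), 349--366.

\bibitem[FSW]{FSW} C. Frei, E. Sofos and M. Widmer, \emph{Some applications of the quasi-Riemann hypothesis to class groups and small generators of number fields}, arXiv:2610.18491.

\bibitem[H1]{H1} L. Hajdu, \emph{Perfect powers in arithmetic progression. A note on the inhomogeneous case}, Acta Arith. 113 (2004), 343--349.

\bibitem[H2]{H2} L. Hajdu, \emph{Powerful arithmetic progressions}, Indag. Math. 19 (2008), 547--561.

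\bibitem[HT]{HT} L. Hajdu and Sz. Tengely, \emph{Arithmetic progressions of squares, cubes and $n$-th powers}, arXiv:0707.0593.

\bibitem[I]{I} W. Ivorra, \emph{Sur les courbes hyperelliptiques cyclotomiques et les \'equations $x^p-y^p=cz^2$}, Dissertationes Math. 444 (2007).

\bibitem[IK]{IK} W. Ivorra and A. Kraus, \emph{Quelques r\'esultats sur les \'equations $ax^p+by^p=cz^2$}, Canad. J. Math. 58 (2006), 115--153.

\bibitem[Ka]{Ka} N. M. Katz, \emph{$p$-adic properties of modular schemes and modular forms}, Lecture Notes in Math. 350, Springer, 1973, 69--190.

\bibitem[KM]{KM} Z. Kelley and R. Meka, \emph{Strong bounds for $3$-progressions}, Proc. FOCS 2023, 933--973.

\bibitem[KW]{KW} C. Khare and J.-P. Wintenberger, \emph{Serre's modularity conjecture I, II}, Invent. Math. 178 (2009), 485--586.

\bibitem[Le]{Le} P. Lemos, \emph{Serre's uniformity conjecture for elliptic curves with rational cyclic isogenies}, Trans. Amer. Math. Soc. 371 (2019), 137--146.

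\bibitem[Li]{Li} B. Lindstr\"om, \emph{An inequality for $B_2$-sequences}, J. Combin. Theory 6 (1969), 211--212.

\bibitem[Liu]{Liu} B. Liu, \emph{Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis}, arXiv:2610.26835.

\bibitem[MW]{MW} D. Masser and G. W\"ustholz, \emph{Factorization estimates for abelian varieties}, Publ. Math. IH\'ES 81 (1995), 5--24.

\bibitem[Mu]{Mu} D. Mumford, \emph{A remark on Mordell's conjecture}, Amer. J. Math. 87 (1965), 1007--1016.

\bibitem[N]{N} S. Novakovi\'c, \emph{Almost perfect inhomogeneous powers in arithmetic progression}, arXiv:2606.14340.

\bibitem[O]{O} OpenAI, \emph{The Quasi-Riemann Hypothesis: A Zero-Free Half-Plane $\operatorname{Re}s>7/8$}, preprint (2026).

\bibitem[P]{P} A. N. Parshin, \emph{Algebraic curves over function fields I}, Izv. Akad. Nauk SSSR Ser. Mat. 32 (1968), 1191--1219.

\bibitem[Se]{Se} J.-P. Serre, \emph{Sur les repr\'esentations modulaires de degr\'e $2$ de $\operatorname{Gal}(\overline\QQ/\QQ)$}, Duke Math. J. 54 (1987), 179--230.

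\bibitem[SS]{SS} S. Siksek and M. Stoll, \emph{On a problem of Hajdu and Tengely}, Lecture Notes in Comput. Sci. 6197, Springer, 2010, 316--330.

\bibitem[St]{St} J. Sturm, \emph{On the congruence of modular forms}, Lecture Notes in Math. 1240, Springer, 1987, 275--280.

\bibitem[X]{X} S. Xu, \emph{A conjecture of Erd\H{o}s on products of terms in arithmetic progression}, arXiv:2612.26206.

\end{thebibliography}

\end{document}
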